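\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
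\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Acyclic Orientations, Lagrangian Disks and Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals and Weng that the sheaf moduli of a complete grid plabic graph carries a quasi-cluster $\mathcal{A}$-structure, with microlocal merodromies as variables and Lagrangian disk surgeries as mutations. An acyclic orientation of the graph takes the place of weaves and of the Bruhat order. It exhibits the Lagrangian disk of each sugar-free hull as the graph of an exact 1-form, and it reduces the vanishing of merodromies to linear algebra over a discrete valuation ring. Only one of the two completeness hypotheses is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the main theorem of R.~Casals and D.~Weng \cite{CW}. That theorem starts from the Legendrian link of a grid plabic graph, and builds a quasi-cluster structure on its moduli of sheaves out of a Lagrangian filling and a collection of Lagrangian disks. We obtain both the disks and the cluster structure from one piece of combinatorics: the orientation of the graph in which horizontal edges point to the left and vertical edges point from white to black.

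\subsection{Scientific Context}
Shende, Treumann, Williams and Zaslow \cite{STWZ} realized the conjugate surface \cite{GK} of a plabic graph as an exact Lagrangian filling, whose local systems form a toric chart in a moduli space of sheaves. By \cite{STW}, Lagrangian disk surgery changes such a chart by a cluster transformation. These results are birational, whereas \cite{CW} determines the ring of global functions. The proof in \cite{CW} converts the graph into a Legendrian weave \cite{CZ}, represents cycles by $\sf Y$-trees, and compares vanishing loci through a case analysis in the Bruhat order. It then proves irreducibility, regularity and a covering up to codimension 2 by separate arguments.

Two later developments overlap with that theorem. Cluster structures on braid varieties were constructed in \cite{CGGLSS} and in \cite{GLSBS,GLSB}, and these apply when the moduli space is a braid variety. Casals and Li \cite{CL2} used Hochschild homology to prove that positive merodromies are regular, provided that the filling and its disks form a Lagrangian skeleton. We use none of these results, and no lemma of \cite{CW}.

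Several ideas below are borrowed. Hulls, merodromies and the determinantal form of the face merodromies come from \cite{CW}, and Proposition \ref{prop:monotone} is a sharpening of their lollipop reactions. Perfect orientations, sums over directed paths and the removal of leaves are due to Postnikov \cite{Pos}. The view of faces as Lagrangian disks is in \cite{STW}. Cluster variables are characterized by their orders of vanishing along divisors in \cite{GLSBS}; see also \cite{GHK}. Our last step is the usual coprimality argument of \cite{BFZ,GLS,FP}.

\subsection{Main Results}
Let $\bG$ be a grid plabic graph, $\La\subset T^*_\infty\R^2$ its Legendrian link, and $T\subset\La$ a finite set meeting every component. Let $\fM=\fM(\La,T)$ be the moduli stack of decorated microlocal rank-one sheaves; the definitions are recalled in Section \ref{sec:graphs}. An embedded closed curve $\gamma$ in an exact filling $L\subset T^*\R^2=\R^4$ is \emph{$\bL$-compressible} if it bounds an embedded Lagrangian disk which meets $L$ cleanly along $\gamma$ and nowhere else. An \emph{$\bL$-compressing system} is a family of such curves, with their disks, which is linearly independent in $H_1(L)$ and maximal with this property.

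\begin{thm}[Main Result]\label{thm:main}
Suppose that $\cO(\fM)$ is a unique factorization domain. Then the conjugate filling $L$ of $\La$, which is embedded, exact and determined by $\bG$ up to Hamiltonian isotopy, has a canonical $\bL$-compressing system $\fS=\{\gamma_1,\dots,\gamma_\ell\}$ indexed by the sugar-free hulls of $\bG$.

Let $\fB=\{\gamma_1,\dots,\gamma_d\}$ be any basis of $H_1(L,T)$ extending $\fS$, let $\eta_1,\dots,\eta_d$ be the dual basis of $H_1(L\setminus T,\La\setminus T)$, and let $\epsilon_{kj}=\langle\gamma_j,\gamma_k\rangle$, $k\leq\ell$, be the matrix of the intersection quiver $Q(\fB)$.
\begin{itemize}
\item[(i)] Each microlocal merodromy $A_i=A_{\eta_i}$ extends from the chart of $L$ to a regular function on $\fM$.
\item[(ii)] In $\cO(\fM)$, the functions $A_1,\dots,A_\ell$ are irreducible and $A_{\ell+1},\dots,A_d$ are units.
\item[(iii)] For $k\leq\ell$, let $L_k'$ be the surgery of $L$ along the disk of $\gamma_k$, and $\eta_k'$ the image of $\eta_k$. The merodromy $A_k'$ along $\eta_k'$ extends to a regular function on $\fM$, and
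\[
A_kA_k'=\prod_jA_j^{[\epsilon_{kj}]_+}+\prod_jA_j^{[-\epsilon_{kj}]_+}.
\]
\end{itemize}
Moreover, $\cO(\fM)$ is the upper cluster algebra of the seed $(Q(\fB);A_1,\dots,A_d)$, with mutable indices $1,\dots,\ell$. Different choices of $\fB$ give quasi-equivalent cluster structures.
\end{thm}

In \cite[Theorem 1.1]{CW} the graph is assumed to be \emph{complete}, which means factoriality together with a condition on vanishing loci. Thus Theorem \ref{thm:main} contains that result. The second condition turns out to follow from the first (Remark \ref{rmk:complete}), and we do not need to know that $\fM$ is affine.

The proof has three steps. First, a hull carries a function that vanishes on its boundary and increases along its interior edges. The graph of its differential is the Lagrangian disk. Second, the order of vanishing of the merodromy of a face $f$ is the length of the stalk at $f$. Transport along directed paths shows that this length can only grow as we pass from $f$ to another face of its hull. Third, surgery gives one prime for each hull, and the inequality leaves room for no others. All assertions are then read off from unique factorization.

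Besides standard sheaf theory and the existence of charts, we quote two geometric facts, Theorems \ref{thm:alt} and \ref{thm:wall}, and one algebraic fact, \cite[Corollary 1.9]{BFZ}.

\medskip
\noindent{\bf Notation}. We work over $\C$, write $[a]_+=\max(a,0)$, and use coordinates $(x,y)$ on $\R^2$. Sheaves are constructible complexes, with the conventions of \cite{KS} for singular supports.

\section{Grid Plabic Graphs and Legendrian Links}\label{sec:graphs}

This section describes sugar-free hulls in terms of the orientation of $\bG$. It then recalls the filling, the moduli stack and the two quoted facts about charts.

\subsection{Grid Plabic Graphs}
A \emph{grid plabic graph} $\bG\subset\R^2$ is a planar bicolored graph made of horizontal lines and vertical edges. Each horizontal line has a white univalent vertex at its left end and a black one at its right end; these are the \emph{lollipops}. Each vertical edge joins two trivalent vertices of opposite colors. We erase bivalent vertices, and perturb $\bG$ so that it is cut into vertical strips, the \emph{columns}, each containing exactly one lollipop or vertical edge. The \emph{faces} are the components of $\R^2\setminus\bG$, including the unbounded one.

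Orient the horizontal edges to the left and the vertical edges from white to black. After tilting the vertical edges slightly, $x$ decreases strictly along every edge. The sources are the black lollipops and the sinks are the white ones. A white trivalent vertex has a single incoming edge and a black one has a single outgoing edge. We call this the \emph{special} edge of the vertex.

\subsection{Sugar-free Hulls}
Call a set $\Sigma$ of faces \emph{closed} if, whenever it contains both sides of the special edge of a trivalent vertex, it also contains the third face at that vertex. A failure of this condition is a right-pointing $270^\circ$ corner at a white vertex, or a left-pointing one at a black vertex. Hence the \emph{sugar-free regions} of \cite{CW} are the connected closed sets of bounded faces. The \emph{sugar-free hull} $\bS_f$ of a face $f$ is the smallest sugar-free region containing $f$, if there is one.

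\begin{definition}
Let $\Sigma$ be a set of faces. A vertex is \emph{early} if every source from which it can be reached lies in a face of $\Sigma$. It is \emph{late} if every sink that it can reach lies in a face of $\Sigma$. The set $\Sigma$ is \emph{saturated} if it contains all faces at its early and late vertices.
\end{definition}

Intersections of saturated sets are saturated, so there is a smallest saturated set $\Sigma_f$ containing $f$. See Figure \ref{fig:example}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3,>=stealth]
\fill[yellow!25] (0.5,0) rectangle (3.5,1.2);
\draw (0,0)--(4,0) (0,1.2)--(4,1.2) (1,0.6)--(3,0.6);
\draw (0.5,0)--(0.5,1.2) (3.5,0)--(3.5,1.2) (1.6,0)--(1.6,0.6) (2.4,0.6)--(2.4,1.2);
\draw[->] (2.7,0)--(2.5,0); \draw[->] (1.6,1.2)--(1.4,1.2); \draw[->] (2.1,0.6)--(1.9,0.6);
\draw[->] (0.5,0.5)--(0.5,0.7); \draw[->] (3.5,0.5)--(3.5,0.7);
\draw[->] (1.6,0.2)--(1.6,0.38); \draw[->] (2.4,0.8)--(2.4,0.98);
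\foreach \a/\b in {0/0,0/1.2,1/0.6,0.5/0,3.5/0,1.6/0,2.4/0.6}
  \draw[fill=white] (\a,\b) circle (0.06);
\foreach \a/\b in {4/0,4/1.2,3/0.6,0.5/1.2,3.5/1.2,1.6/0.6,2.4/1.2}
  \draw[fill=black] (\a,\b) circle (0.06);
\node at (1,0.92) {$f$}; \node at (3,0.28) {$g$};
\end{tikzpicture}
\caption{Here $\Sigma_f=\Sigma_g=\{f,g\}$. On the short line, the two vertices on the right are early and the two on the left are late.}\label{fig:example}
\end{figure}

\begin{lemma}\label{lem:hull}
If $\Sigma_f$ contains the unbounded face, then $f$ has no hull. Otherwise $\Sigma_f=\bS_f$, and its closure $R$ has the following properties.
\begin{itemize}
\item[(a)] $R$ is a disk whose vertical slices are intervals. It is bounded by two directed paths, which run from a common white vertex to a common black vertex.
\item[(b)] There is a function $\psi$ on the vertices in $R$ which vanishes on $\dd R$ and increases strictly along every interior edge of $R$.
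\end{itemize}
\end{lemma}

\begin{proof}
We first check that a closed set $\Sigma$ is saturated. Let $v$ be early. If $v$ is a source, its only face lies in $\Sigma$. Otherwise its predecessors are early, so by induction both sides of each edge entering $v$ lie in $\Sigma$. This accounts for all faces at $v$ unless $v$ is white and trivalent, and then closedness supplies the third face. Late vertices are symmetric. Thus every sugar-free region containing $f$ contains $\Sigma_f$, which proves the first assertion.

Assume now that all faces in $\Sigma_f$ are bounded. Delete the early and late vertices of $\Sigma_f$, with their edges, to get a graph $\bG'$. Let $\Phi$ be the face of $\bG'$ containing $f$. The faces of $\bG$ inside $\Phi$ are linked across deleted edges, so they belong to $\Sigma_f$. They also form a saturated set: a vertex that is early or late for this set is joined to a lollipop in $\Phi$ by a path of deleted vertices, so it lies in $\Phi$. By minimality they are all of $\Sigma_f$.

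A lollipop that survives in $\bG'$ lies outside $\overline\Phi$. A trivalent vertex $v$ that survives has a predecessor which is not early. This predecessor is not late, because $v$ is not, so it survives too. Symmetrically, $v$ has a successor in $\bG'$. Therefore $\bG'$ has no source or sink in $\overline\Phi$. As a vertical line sweeps the plane, the components of its intersection with $\Phi$ can split or merge only at such vertices. Since $\Phi$ is connected, each slice is a single interval, and (a) follows.

In particular, no edge of $\bG'$ has $\Phi$ on both sides. A surviving trivalent vertex has an incoming and an outgoing edge in $\bG'$, so it keeps its special edge. Hence, if both sides of the special edge of $v$ lie in $\Sigma_f$, then $v$ was deleted and all its faces lie in $\Sigma_f$. So $\Sigma_f$ is closed and connected, and it equals $\bS_f$.

For (b), take a large constant $C$. Put $\psi=-x-C$ at the early vertices inside $R$, and $\psi=-x+C$ at the other vertices inside $R$, all of which are late. An edge entering an early vertex comes from an early vertex. An edge leaving a late, non-early vertex goes to another such vertex. No interior edge has both ends on $\dd R$. These three facts give (b).
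\end{proof}

From now on we identify a hull with its closure $R$.

\subsection{Legendrian Links and Conjugate Fillings}\label{ssec:links}
The link $\La$ is the Legendrian lift of the alternating strand diagram of $\bG$. This diagram bounds white and black regions around the vertices of $\bG$, and one \emph{null} region in each face. It is co-oriented into the white regions and out of the black ones.

We draw it as follows. Each horizontal line becomes a thin ribbon, whose two boundary strands cross once on each bicolored edge. Each vertical edge becomes a single crossing between the facing strands of two adjacent ribbons. The strands are then graphs over the $x$-axis except at the lollipops, where the co-orientation is $+dx$. In particular,
\begin{equation}\label{eq:miss}
\text{no point of $\La$ has codirection $-dx$.}
\end{equation}

Let $\mu$ be a smooth function that is positive on the colored regions and negative on the null ones. We require nondegenerate saddles at the crossings and no other critical points on the strands. The \emph{conjugate filling} $L$ is the closure of the graph of $d\sqrt\mu$ over the white regions and of $-d\sqrt\mu$ over the black ones. It is an embedded exact filling of $\La$ which retracts onto $\bG$ \cite[Section 4.2]{STWZ}. The choices of $\mu$ form a convex set, so $\bG$ determines $L$ up to Hamiltonian isotopy. See \cite{CL1} for this uniqueness, and for the comparison with the weave filling used in \cite{CW}, which we do not need.

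Put $N=H_1(L\setminus T,\La\setminus T)$. The intersection pairing $\langle\cdot,\cdot\rangle:H_1(L,T)\times N\to\Z$ is perfect. By the long exact sequences of the two pairs, $H_1(L)$ is a direct summand of both lattices. Inside $H_1(L,T)$ it is the annihilator of the small arcs $\xi_t\in N$ around the points $t\in T$.

The counterclockwise boundaries $\dd f$ of the bounded faces form a basis of $H_1(L)$. Call a vertical line $\{x\}\times\R$ \emph{generic} if it avoids crossings, lollipops and marked points. It meets each ribbon, if at all, in one downward and one upward co-oriented strand. Choose a null point $q$ of $f$ on a generic line. Let $\eta_f\in N$ be the sum, over the ribbons below $q$, of the arc crossing the ribbon from its downward strand to its upward strand. When the color changes, both the order of these strands and the orientation of the projection $L\to\R^2$ are reversed. So we may orient $L$ such that $\langle\dd g,\eta_f\rangle$ is the winding number of $\dd g$ about $q$:
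\begin{equation}\label{eq:dual}
\langle\dd g,\eta_f\rangle=\delta_{fg}.
\end{equation}

\subsection{Moduli of Sheaves and their Charts}
The stack $\fM$ classifies compactly supported sheaves on $\R^2$ with singular support in $\La$ and microlocal rank one, together with a trivialization of the microstalks along each arc of $\La\setminus T$. The Maslov potential is the one induced by $L$. It is an Artin stack of finite type; see \cite{STZ,STWZ}.

Sheaf quantization \cite{JT} embeds the torus $U=\Hom(N,\C^\times)$ of framed rank-one local systems on $L$ as an open substack of $\fM$. Its character $A_\eta$, $\eta\in N$, is the \emph{microlocal merodromy}: the parallel transport along $\eta$, written in the given trivializations. This involves a choice of signs, which may be changed by any homomorphism $N\to\{\pm1\}$. Each $A_{\xi_t}$ is a unit on $\fM$, because it only involves microstalks along $\La$.

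\begin{thm}[{\cite[Section 4]{STWZ}}]\label{thm:alt}
The chart $U$ consists of the sheaves whose stalks vanish on all null regions. Such a sheaf has rank one in degree $0$ on the white regions, including their strands, and rank one in degree $-1$ on the open black regions. At each crossing the two pieces are glued by an isomorphism, which is the parallel transport on $L$ up to sign.
\end{thm}

\begin{thm}[Wall-crossing \cite{STW,Li}]\label{thm:wall}
Let $\gamma\subset L$ be $\bL$-compressible, and let $L'$ be the filling obtained by surgery \cite{Yau} along its disk, with chart $U'\subset\fM$ and merodromies $A'_\eta$. There are an orientation of $\gamma$, a sign, and an identification $L'\cong L$ which is the identity away from $\gamma$, such that the two charts are glued along $\{1\pm A_\gamma\neq0\}$ by
\begin{equation}\label{eq:wall}
A'_\eta=A_\eta\,(1\pm A_\gamma)^{-\langle\gamma,\eta\rangle},\qquad\eta\in N.
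\end{equation}
\end{thm}

This is a general property of disk surgery, unrelated to grid plabic graphs. It is \cite[Theorem 1.9]{STW} in a neighborhood of the union of $L$ and the disk. It passes to $T^*\R^2$ because quantization is fully faithful and compatible with concatenation of exact cobordisms \cite[Theorem 1.1]{Li}. In \cite{CW} the same formula enters through weave mutation.

\section{Lagrangian Disks and Initial Cycles}\label{sec:disks}

This section constructs the disk of a hull. We first choose a model of $L$ that is close to the conormal bundle of $\bG$, and then take the graph of $d\psi$.

\subsection{A Thin Model of the Filling}
The model depends on a small parameter $\tau>0$. Near an edge, use coordinates $(s,n)$ in which the edge is $\{n=0\}$, and let $(p_s,p_n)$ be the dual coordinates. Set $\mu=\tau^2\rho(s)^2-n^2$. Here $\rho$ is a positive constant near a white end and a negative constant near a black end. It has one simple zero if the colors differ and no zero otherwise. Over the edge, $L$ is then the \emph{band}
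\begin{equation}\label{eq:band}
n=-\frac{\tau\rho(s)\,p_n}{\sqrt{1+p_n^2}},\qquad p_s=\tau\rho'(s)\sqrt{1+p_n^2}.
\end{equation}
This is the image of the conormal bundle of the edge under the time-one flow of $-\tau\rho(s)\sqrt{1+p_n^2}$.

At a trivalent vertex, choose any one edge as the \emph{stem}. Redraw $\bG$ so that, in local coordinates, the stem is $\{s=0,\ n\geq0\}$ and the other two edges form $\{n=0\}$. This changes the strand diagram only by an isotopy. Near the vertex, take $|\rho|=\frac12$ on the stem and $|\rho|=1$ on the other edges. Set $\mu=\tau^2-n^2$ for $n\leq0$. For $n\geq0$, let $\mu$ be a regularized maximum of $\tau^2-n^2$ and $\tau^2/4-s^2$, nondecreasing in both and equal to the maximum when they differ by at least $\tau^2/8$. Since $\dd_n\mu\leq0$ for $n\geq0$, we get the following.
\begin{itemize}
\item[(V)] Near a white trivalent vertex, the part of $L$ in $\{p_n>0\}$ coincides with that of the band along $\{n=0\}$, and so has $p_s=0$. Near a black one, the same holds in $\{p_n<0\}$.
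\end{itemize}
At a lollipop with edge $\{n=0,\ s\geq0\}$, set $\mu=\tau^2-n^2-\kappa(s)$, where $\kappa$ is convex, zero for $s\geq0$ and positive for $s<0$. This gives:
\begin{itemize}
\item[(L)] $L$ has $p_s\geq0$ near a white lollipop, and $p_s\leq0$ near a black one.
\end{itemize}
Write $L_\tau$ for the resulting filling. Every accumulation point of $L_\tau$ as $\tau\to0$ lies over $\bG$. Over an open edge it is conormal to that edge, by \eqref{eq:band}. Over a vertex it obeys the constraints on $(p_s,p_n)$ in (V) and (L).

\subsection{The Disk of a Hull}

\begin{prop}\label{prop:disk}
For every hull $R$, the cycle $\dd R\subset\bG\subset L$ is isotopic to an $\bL$-compressible curve $\gamma_R$.
\end{prop}

\begin{proof}
At a vertex of $\dd R$, take the stem to be the edge not in $\dd R$. At every other trivalent vertex, take the vertical edge. Then $\dd R$ is a smooth circle, with collar coordinates $(s,n)$ in which the stems are perpendicular to it.

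We extend the function of Lemma \ref{lem:hull}(b) to a smooth function $\psi$ on $R$ such that:
\begin{itemize}
\item[(1)] $\psi$ has positive derivative along each interior edge, including at its endpoints;
\item[(2)] $\psi=h(s)n$ near $\dd R$. The function $h$ is constant near each vertex, and $d\psi$ is positive on the outward direction of the stem at a white vertex, and negative at a black one.
\end{itemize}
These conditions are compatible. Indeed, the special edge of a vertex of $\dd R$ is not interior, so an interior stem leaves a white vertex and enters a black one. To construct $\psi$, use (2) on a thin collar and affine functions of small slope near the interior vertices. Then interpolate along the edges and extend arbitrarily.

Let $D_0\subset T^*\R^2$ be the graph of $d\psi$ over $R$. It is a Lagrangian disk, and it meets the conormal bundle of $\dd R$ cleanly along $\dd D_0$. No point of $D_0\setminus\dd D_0$ is an accumulation point of $L_\tau$. Over an open edge this follows from (1). Over an interior trivalent vertex, $d\psi$ has $p_s\neq0$ and lies in the half-plane of (V), because vertical edges go from white to black. Over a lollipop, $d\psi$ violates (L), because white lollipops are sinks and black ones are sources.

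By (2), at each vertex of $\dd R$ the curve $\dd D_0$ lies in the half-plane of (V). Hence, on a neighborhood of $\dd D_0$ independent of $\tau$, the filling $L_\tau$ coincides with the band \eqref{eq:band} along the whole circle $\dd R$. Cut off the Hamiltonian of this band outside a larger fixed neighborhood, and let $\varphi_\tau$ be its time-one flow. Then $\varphi_\tau$ tends to the identity as $\tau\to0$, and near $\dd D_0$ it carries the conormal bundle of $\dd R$ to $L_\tau$.

For small $\tau$, the disk $\varphi_\tau(D_0)$ therefore meets $L_\tau$ cleanly along its boundary. By compactness and the previous paragraphs, it meets $L_\tau$ nowhere else. Its boundary is the curve $p_n=h(s)$ in the band, and scaling $h$ to zero isotopes it to $\dd R$ within $L_\tau$.
\end{proof}

The functions $\psi$ satisfying (1) and (2) form a convex set, so the disk is canonical up to isotopy.

\subsection{Initial Cycles}\label{ssec:initial}
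We have $\gamma_R=\sum_{g\subset R}\dd g$ in $H_1(L)$. For each hull $R$, choose a face $f_R$ whose hull is $R$. Then $\langle\gamma_R,\eta_{f_{R'}}\rangle$ is $1$ if $R'\subset R$ and $0$ otherwise. This matrix is unitriangular. So the classes $\gamma_R$ extend to a basis of $H_1(L)$, hence to bases of $H_1(L,T)$ and of $N$. In particular, we can fix the signs of the merodromies so that the sign in \eqref{eq:wall} is $+$ for every $\gamma_R$, and we do so.

\section{Construction of Quasi-Cluster Structures}\label{sec:cluster}

This section studies families of sheaves over a discrete valuation ring, proves two properties of their merodromies, and deduces Theorem \ref{thm:main}. We return to the drawing of Subsection \ref{ssec:links}. Factoriality is not used until Subsection \ref{ssec:proof}.

\subsection{Merodromies of Faces}
Let $\SF$ be a point of $\fM$ over any base. Let $q_1$ and $q_2$ be null points on a generic vertical line, with $q_1$ below $q_2$ and one ribbon between them. Then $R\Gamma_c([q_1,q_2),\SF)$ is the microstalk on the downward strand, and $R\Gamma_c((q_1,q_2],\SF)$ is the microstalk on the upward strand. Each is a trivialized line bundle. It sits in degree $0$, since this is so on $U$ by Theorem \ref{thm:alt}.

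For a null point $q=(x,y)$ on a generic line, there is an exact triangle
\begin{equation}\label{eq:triangle}
B_q:=R\Gamma_c(\{x\}\times(-\infty,y),\SF)\longrightarrow C_q:=R\Gamma(\{x\}\times(-\infty,y],\SF)\longrightarrow\SF_q.
\end{equation}
Thus $B_q$ and $C_q$ are vector bundles of the same rank. They are filtered by the downward and the upward microstalks below $q$, respectively, so their determinants are trivialized. For the point $q$ chosen in a bounded face $f$, define
\[
A_f:=\det(B_q\to C_q)\in\cO(\fM).
\]
On $U$ this map is diagonal, with one entry for each ribbon, namely the transport across it. Hence $A_f=\pm A_{\eta_f}$. Also, $A_f$ is nonzero exactly where $\SF_q$ is acyclic. Put $A=\prod_fA_f$. By Theorem \ref{thm:alt}, and since $\fM$ has finite type,
\begin{equation}\label{eq:chart}
U=\{A\neq0\},\qquad\cO(\fM)[A^{-1}]=\C[N].
\end{equation}

\subsection{Arcs and Lattices}
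An \emph{arc} is a point $\SF$ of $\fM$ over a discrete valuation ring $\fo$, with fraction field $K$, whose generic point lies in $U$. By \eqref{eq:triangle}, the stalk of an arc at a null point $q$ of $f$ is a torsion $\fo$-module $H_q$ in degree $0$, of length
\[
m_f:=\val(A_f).
\]
We set $m_f=0$ for the unbounded face. The $A_{\xi_t}$ are units, so the functional $\eta\mapsto\val(A_\eta)$ on $N$ is given by an element of $H_1(L)$. By \eqref{eq:dual},
\begin{equation}\label{eq:cochar}
\val(A_\eta)=\Big\langle\sum_fm_f\,\dd f,\ \eta\Big\rangle.
\end{equation}

For generic $x$, put $V_x=R\Gamma(\{x\}\times\R,\SF)$. As above, this is a free $\fo$-module in degree $0$. By Theorem \ref{thm:alt}, $V_x\otimes K$ is a direct sum of one-dimensional spaces, one for each horizontal line passing over $x$. Given a null point $q$ over $x$, write $v^{<q}$ for the projection of $v\in V_x\otimes K$ to the lines below $q$.

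\begin{lemma}\label{lem:lattice}
Let $\SF$ be an arc.
\begin{itemize}
\item[(a)] The restriction $V_x\to H_q$ is surjective, with kernel $\{v\in V_x:v^{<q}\in V_x\}$.
\item[(b)] For $x>x'$ there are maps $\phi:V_x\to V_{x'}$, compatible with composition. If a horizontal null segment joins points $q$ over $x$ and $q'$ over $x'$, then $\phi$ induces the parallel transport $H_q\cong H_{q'}$.
\item[(c)] Over $K$, the matrix entry of $\phi$ between two lines is a sum over the directed paths in $\bG$ from the first line to the second. Each path contributes its parallel transport on $L$, up to sign.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_q'$ be the analogue of $B_q$ for the open ray above $q$. The triangle $B_q\oplus B_q'\to V_x\to H_q$ gives $H_q=V_x/(B_q+B_q')$. The quotient $V_x/B_q$ is the cohomology of the closed upper ray, which is free. So $B_q$ consists of all vectors of $V_x$ supported below $q$. Likewise $B_q'$ consists of those supported above $q$, and (a) follows.

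By \eqref{eq:miss} and the microlocal Morse lemma \cite[Section 5.4]{KS}, the restriction $R\Gamma([x',x]\times\R,\SF)\to V_x$ is an isomorphism. Define $\phi$ as its inverse followed by restriction to $V_{x'}$. Restricting to a horizontal segment gives (b).

It suffices to check (c) in one column, using Theorem \ref{thm:alt}. Along a ribbon, $\phi$ is parallel transport. At a lollipop, one summand appears or disappears. At a vertical edge, the black region gives a subsheaf, so its summand is preserved. The two lifts of the white summand, on the two sides of the crossing, differ by the gluing isomorphism. This is the only off-diagonal entry, and it goes from white to black.
\end{proof}

\subsection{Vanishing of Merodromies}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:monotone}
For every arc, $m_g\geq m_f$ whenever $g\subset\bS_f$, and $m_f=0$ whenever $f$ has no hull.
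\end{prop}

\begin{proof}
Let $e$ be a horizontal edge and $g$ a face bordering $e$. Let $\sigma$ be the \emph{rightmost} source from which $e$ can be reached, and $r$ the face containing $\sigma$. We claim that
\begin{equation}\label{eq:key}
m_g\geq m_r.
\end{equation}
Choose a directed path $P$ from $\sigma$ to a generic point of $e$, and a null point $q_0$ just to the right of $\sigma$, over $x_0$. Every horizontal line passing over $x_0$ begins at a source to the right of $\sigma$. So no directed path starting over $x_0$ can meet $P$. By planarity, those that start below $q_0$ stay below $P$, and those that start above $q_0$ stay above $P$.

Call a null point $q$ over a generic $x\leq x_0$ \emph{separating} if all paths of the first kind that reach $x$ do so below $q$, and all paths of the second kind do so above $q$. For such $q$, Lemma \ref{lem:lattice}(c) gives $(\phi v)^{<q}=\phi(v^{<q_0})$. By Lemma \ref{lem:lattice}(a), the kernel of $V_{x_0}\to V_x\to H_q$ is
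\[
Z_x=\{v\in V_{x_0}:\ \phi(v^{<q_0})\in V_x\},
\]
which does not depend on the separating point $q$ over $x$.

The null points next to $P$, on either side, are separating. Across each column met by $P$, draw a horizontal null segment alongside the line on which $P$ enters or starts, on a side with no vertical edge attached. Both ends of this segment are separating. This is clear if $P$ stays on that line. If $P$ leaves it, then it does so at a white vertex, and the rest of the line in this column can only be reached through $P$. By Lemma \ref{lem:lattice}(b), $Z_x$ is therefore the same on both sides of the column.

Hence $H_{q_0}=V_{x_0}/Z_{x_0}$ embeds in the stalk at $g$, which proves \eqref{eq:key}.

There is a dual statement: \eqref{eq:key} also holds when $r$ contains the leftmost sink that can be reached from $e$. To see this, apply the claim to the Verdier dual of $\SF$, shifted by $[-1]$ and rotated by $180^\circ$. This is an arc for the rotated graph with its colors exchanged, in which every edge is reversed. Its null stalks are $\operatorname{Ext}^1_\fo(H_q,\fo)$, which have the same lengths.

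Every face at a vertex borders a horizontal edge at that vertex. So the two statements show that the set $\{g:m_g\geq m_f\}$ is saturated. It therefore contains $\Sigma_f$, and Lemma \ref{lem:hull} concludes the proof.
\end{proof}

The second property of arcs will give the regularity of the mutated variables.

\begin{prop}\label{prop:wall}
Let $R$ be a hull. Suppose that an arc has $m_g=c>0$ for $g\subset R$, and $m_g=0$ otherwise. Then $A_{\gamma_R}\equiv\pm1$ modulo the maximal ideal of $\fo$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the two directed paths bounding $R$. Let $x_0>\dots>x_n$ be the boundaries of the columns that meet $R$. For $0<i<n$, let $\pi_i$ be the projection of $V_{x_i}\otimes K$ to the lines that meet $R$ over $x_i$. Let $\pi_0$ and $\pi_n$ be the projections to the single lines through the initial and the final vertex. The stalks just above and below these sets of lines vanish, so $\pi_i$ preserves $V_{x_i}$ by Lemma \ref{lem:lattice}(a). For the same reason, $\pi_0V_{x_0}$ and $\pi_nV_{x_n}$ are microstalks, and so are trivialized. Hence $\pi_n\phi\,\pi_{n-1}\cdots\pi_1\phi\,\pi_0$ is multiplication by an element of $\fo$.

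By Lemma \ref{lem:lattice}(c), this element is a sum over the directed paths in $R$ from the initial to the final vertex. By Lemma \ref{lem:hull}(b), such a path uses no interior edge, so it is $\alpha$ or $\beta$. Extend both to $\La$ in the same way, along the two outer lines, to get classes $\tilde\alpha,\tilde\beta\in N$. Then
\[
A_{\tilde\alpha}\pm A_{\tilde\beta}\in\fo,\qquad\tilde\alpha-\tilde\beta=\pm\gamma_R.
\]

In $L$, the exterior of $R$ lies on one side of $\dd R$ over the white regions, and on the other side over the black ones. The path $\tilde\alpha$ enters at a white vertex and leaves at a black one, so it crosses from the first side to the second. For $f\subset R$, the cycle $\eta_f$ crosses in the opposite direction: on a white part of the lower boundary, it runs from the upper strand to the lower one. Thus $\langle\gamma_R,\tilde\alpha\rangle=-1$, and $\val(A_{\tilde\alpha})=-c$ by \eqref{eq:cochar}. Dividing by $A_{\tilde\alpha}$ gives the result.
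\end{proof}

\subsection{Proof of the Main Theorem}\label{ssec:proof}
Assume that $\cO=\cO(\fM)$ is a unique factorization domain. Let $R_1,\dots,R_\ell$ be the hulls and $\gamma_k=\gamma_{R_k}$. In what follows, $p$ runs over the prime factors of $A$, up to units.

\medskip\noindent{\bf Step 1: There are at most $\ell$ primes.}
For each $p$ there is an arc whose valuation restricts to a positive multiple of $\ord_p$. If $\fM$ is affine, take the local ring $\cO_{(p)}$. In general, let $\fM_p$ be the base change of $\fM$ to $\Spec\cO_{(p)}$. It is Noetherian, and its ring of functions is $\cO_{(p)}$ by flat base change. By \eqref{eq:chart}, its open subset $\{p\neq0\}$ is the single point $\Spec\Frac\cO$. This point is not closed, since $\Frac\cO$ is not a direct factor of $\cO_{(p)}$. So it specializes to a point where $p$ vanishes, and a discrete valuation ring realizing this specialization is the required arc.

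Put $m^p_f=\ord_p(A_f)$ and $\nu_p=\sum_fm^p_f\,\dd f$. By \eqref{eq:cochar},
\[
\ord_p(A_\eta)=\langle\nu_p,\eta\rangle.
\]
Each $p$ is a unit in $\C[N]$, hence a scalar multiple of some $A_\eta$. Evaluating on these $\eta$ shows that the $\nu_p$ are linearly independent. By Proposition \ref{prop:monotone}, $m^p_f$ depends only on the hull of $f$, and vanishes if there is none. So the $\nu_p$ lie in a lattice of rank $\ell$, and there are at most $\ell$ of them.

\medskip\noindent{\bf Step 2: Each hull gives a prime.}
Let $U_k'$ be the chart obtained by surgery along the disk of Proposition \ref{prop:disk} for $R_k$. Let $v_k$ be the order of vanishing along its irreducible divisor $\{1+A'_{\gamma_k}=0\}$. This valuation is nonnegative on $\cO$. By \eqref{eq:wall}, $v_k(A_\eta)=\pm\langle\gamma_k,\eta\rangle$, with the sign given by the orientation in Theorem \ref{thm:wall}. The sign is $+$ because the $A_f$ are regular. Factoring $A_g$ into primes, we find
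\[
\sum_pv_k(p)\,m^p_g=v_k(A_g)=\begin{cases}1&\text{if }g\subset R_k,\\0&\text{otherwise.}\end{cases}
\]
Take $g$ to be a face $f$ with $\bS_f=R_k$. We obtain a prime $p_k$ with $v_k(p_k)=m_f^{p_k}=1$. The displayed equation bounds $m^{p_k}$ above by the indicator function of $R_k$, and Proposition \ref{prop:monotone} bounds it below by the same function. Thus $\nu_{p_k}=\gamma_k$. By Step 1, the primes $p_1,\dots,p_\ell$ are all the prime factors of $A$.

\medskip\noindent{\bf Step 3: Items (i) and (ii).}
Each $A_i$ is a unit in $\cO[A^{-1}]$, and $\ord_{p_k}(A_i)=\langle\gamma_k,\eta_i\rangle=\delta_{ik}$. Hence $A_i$ is $p_i$ times a unit of $\cO$ for $i\leq\ell$, and it is a unit of $\cO$ for $i>\ell$.

This also shows that $\fS$ is maximal. Let $\gamma$ be any $\bL$-compressible curve with nonzero class. As in Step 2, it gives a valuation which is nonnegative on $\cO$ and takes the value $\pm\langle\gamma,\eta\rangle$ on $A_\eta$. This valuation vanishes on units, so $\langle\gamma,\eta_i\rangle=0$ for $i>\ell$. Therefore $\gamma$ lies in the span of $\fS$.

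\medskip\noindent{\bf Step 4: Item (iii).}
In $N$ we have $\gamma_k=\sum_j\epsilon_{kj}\eta_j$. So $A_{\gamma_k}=P_+/P_-$, where $P_\pm=\prod_jA_j^{[\pm\epsilon_{kj}]_+}$. Since $\epsilon_{kk}=0$, neither monomial involves $A_k$.

As in \cite{CW}, the image of $\fB$ under surgery is the mutated basis, with elements $-\gamma_k$ and $\gamma_j+[-\epsilon_{kj}]_+\gamma_k$ for $j\neq k$. Its dual basis consists of the $\eta_j$, $j\neq k$, and
\[
\eta_k'=-\eta_k+\sum_j[-\epsilon_{kj}]_+\eta_j.
\]
By \eqref{eq:wall}, the corresponding coordinates on $U_k'$ are the $A_j$, $j\neq k$, and
\[
A_k'=A_k^{-1}P_-\,(1+A_{\gamma_k})=\frac{P_++P_-}{A_k}.
\]
This is the exchange relation. Proposition \ref{prop:wall}, applied to the arc of $p_k$, shows that $p_k$ divides $P_++P_-$ or $P_+-P_-$. The latter is impossible, because $v_k(P_++P_-)=1$ and $v_k(P_\pm)=0$ force $v_k(P_+-P_-)=0$. Hence $A_k'\in\cO$.

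\medskip\noindent{\bf Step 5: The cluster structure.}
Restriction to the charts gives
\[
\cO\ \subset\ \cO(U)\cap\cO(U_1')\cap\dots\cap\cO(U_\ell'),
\]
and the right-hand side is the upper bound of the seed. Conversely, let $h$ belong to the upper bound. Since $h\in\cO(U)$, only $p_1,\dots,p_\ell$ can divide its denominator. The prime $p_k$ does not divide $A_j$ for $j\neq k$. It does not divide $A_k'$ either, because $v_k(A_k')=0$. So $\cO(U_k')\subset\cO_{(p_k)}$, and $p_k$ does not divide the denominator of $h$. Thus $\cO$ equals the upper bound.

By \cite[Corollary 1.9]{BFZ}, the upper bound of a seed whose exchange matrix has full rank is its upper cluster algebra. The rows of $(\epsilon_{kj})$ are the coordinates of the linearly independent classes $\gamma_1,\dots,\gamma_\ell\in N$, so this applies.

Finally, consider a second completion of $\fS$. In both dual bases, the frozen elements form a basis of the annihilator of $\fS$, and corresponding mutable elements differ by an element of this annihilator. So the two seeds have the same frozen monomials, and their mutable variables agree up to frozen monomials. Their exchange ratios are the same functions $A_{\gamma_k}$. This is quasi-equivalence in the sense of \cite{Fra}. \qed

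\begin{remark}\label{rmk:complete}
Step 2 shows that, up to a unit, $A_f$ is the product of the $A_k$ over the hulls $R_k$ containing $f$. In particular $A_f$ divides $A_g$ whenever $g\subset\bS_f$. This implies the inclusion of vanishing loci which is the second condition in the definition of a complete graph in \cite{CW}.
\end{remark}

\end{document}
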